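\documentclass[10pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\title[A closed form for the $(a,b,c,d)$-dipole series]{A closed form for the $(a,b,c,d)$-dipole series with complete face data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bd}{{\bullet}}
\newcommand{\wt}{{\circ}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\begin{abstract}
Jackson and Sloss refined the $(p,q,n)$-dipole problem of perturbative Yang-Mills theory by recording four types of edge and a binary string for each face. They characterized the resulting series by a join-cut equation, which they solved recursively in the genus. We give its solution in closed form, with all face data retained, by extending Boccara's integral formula to arbitrary loopless multigraphs. We deduce a non-recursive expansion of the genus $g$ series in their $\phi$-functions, and show that it has $10g^4+O(g^3)$ non-zero terms. We also obtain a transfer matrix formula for the genus distribution at fixed edge types. The corresponding formula for the leading terms evaluates, in every genus, the large-charge four-point function of Bargheer, Coronado and Vieira.
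\end{abstract}

\maketitle

\section{Introduction}

Boccara \cite{Boc} proved that a permutation of cycle type $\lambda\vdash n$ is a product of two full cycles in
\begin{equation}\label{eqn:boccara}
(n-1)!\int_0^1\prod_i\left(t^{\lambda_i}-(t-1)^{\lambda_i}\right)dt
\end{equation}
ways. This counts loopless two-vertex maps, or \emph{dipoles}, by the degrees of their faces. When two edges are distinguished and their separation at each vertex is prescribed, the problem no longer lies in the centre of the group algebra. Jackson and Sloss \cite{JS} treated it through a partial differential equation for a series $\Gamma$ in infinitely many indeterminates. In this paper we show that $\Gamma$ has a closed form of the same kind as (\ref{eqn:boccara}), given in Theorem \ref{thm:main}.

\subsection{Bi-rooted dipoles}

All surfaces are oriented. A \emph{bi-rooted dipole} has a root vertex, a root edge and a secondary edge. We follow the conventions of \cite{JS}. At the root vertex, Region 1 extends counterclockwise from the root edge to the secondary edge, and Region 2 is its complement. At the other vertex, Region 4 extends clockwise from the root edge to the secondary edge, and Region 3 is its complement. An \emph{$(a,b,c,d)$-dipole} has $a$, $b$, $c$ and $d$ further edges with ends in the pairs of regions $(2,3)$, $(1,3)$, $(2,4)$ and $(1,4)$, respectively. It is a \emph{$(p,q,n)$-dipole} for
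\[
p=b+d+1,\qquad q=a+b+1,\qquad n=a+b+c+d+2,
\]
and in genus $g$ it has $n-2g$ faces.

Mark the corners in Region 1 by $\bd$ and those in Region 2 by $\wt$, and read each face counterclockwise. The \emph{root corner} is the first corner of Region 1. Its face, read from that corner, gives a binary string $R$. Every other face gives a cyclic binary string $(S)$. The \emph{$(a,b,c,d)$-dipole series} is the following sum over all bi-rooted dipoles:
\[
\Gamma:=\sum\frac{x^{a+1}}{(a+1)!}\,\frac{y^b}{b!}\,\frac{v^{c+d}}{(c+d)!}\,w^du^{2g}\,g_R\prod_{\text{non-root faces}}f_{(S)}.
\]
We write $\Gamma^{(g)}:=[u^{2g}]\Gamma$, and $\ell(S)$ for the length of a string $S$.

\subsection{Earlier work}

Constable \textit{et al.} \cite{Con} counted $(p,q,n)$-dipoles asymptotically in genus 1 and 2, and Visentin and Wieler \cite{VW} did so exactly. Eynard and Kristjansen \cite{EK} gave loop equations for the equivalent matrix integrals, which are recursive in the genus. The case $q=n-1$ was solved on all surfaces in \cite{JS2}.

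The main theorem of Jackson and Sloss \cite[Theorem 2.7]{JS} is that $\Gamma$ is the unique solution, with a specified initial condition, of an equation
\begin{equation}\label{eqn:pde}
\frac{\partial\Gamma}{\partial v}=(C''+u^2J'')\Gamma,
\end{equation}
where $C''$ and $J''$ are cut and join operators. They obtain $\Gamma^{(g)}$ from the solution in genus $g-1$ as a finite combination of explicit functions. They carry this out for $g=1$ and, with the face indeterminates set to $1$, for $g=2$.

We shall see that the problem concerns a 4-cycle with multiple edges. Paired arrays give the genus distribution of a multigraph supported on a tree \cite{GS,Chan}, and cycles with doubled edges have been treated by recurrences (see \cite[Section 5.1]{CFGZ}). The 4-cycle with large multiplicities was studied by Bargheer, Coronado and Vieira \cite{BCV}. They expressed its leading terms by a matrix model, computed them up to genus 4, and left open their evaluation in all genera.

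\subsection{The method}

The factor $t^k-(t-1)^k$ in (\ref{eqn:boccara}) is the supertrace of the $k$-th power of a diagonal $2\times2$ matrix. To record a string, we replace this power by a product of non-commuting $2\times2$ supermatrices. Wick calculus for supermatrices is standard (see \cite{DE}), and the coefficient extraction in Lemma \ref{lem:diag} is an algebraic version of integration over $U(1|1)$ (see \cite{CZ}). The transposition in Lemma \ref{lem:split} is used in \cite{JS2} for $q=n-1$. The collapsing of parallel edges is a familiar device \cite{Con,BCV}, and the rectangular matrix model of Section \ref{sec:genera} follows \cite{BCV}. We prove the facts that we need, and we compute $\Gamma$ from its definition without using (\ref{eqn:pde}).

\subsection{Organization of the Paper}

Section \ref{sec:gluing} extends (\ref{eqn:boccara}) to every loopless multigraph (Theorem \ref{thm:boccara}). Section \ref{sec:solution} gives the solution of (\ref{eqn:pde}) (Theorem \ref{thm:main}) and its expansion in $\phi$-functions (Theorem \ref{thm:generators}). Section \ref{sec:genera} removes the anticommuting variables to give the genus distribution of $(a,b,c,d)$-dipoles (Theorem \ref{thm:genus}) and the function of \cite{BCV} (Theorem \ref{thm:leading}).

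\section{An Integral Formula for Embeddings of a Multigraph}\label{sec:gluing}

\subsection{A reformulation of the problem: maps on a square}

Let $G$ be a simple graph without isolated vertices. A \emph{map on $G$} with multiplicities $m_e\geq1$ is a rotation system for the multigraph in which each edge $e$ is replaced by $m_e$ parallel edges. It may be disconnected, and isomorphisms fix every vertex. Multiplicity $0$ will mean that the edge is deleted from $G$.

The \emph{square} has the four regions as its vertices, and edges $(2,3)$, $(1,3)$, $(1,4)$, $(2,4)$. These are in cyclic order, and are said to have types $a$, $b$, $d$, $c$.

\begin{lemma}\label{lem:split}
The $(a,b,c,d)$-dipoles are in bijection with the maps on the square with multiplicities $(a+1,b,d+1,c)$ in which one edge of type $a$ and one of type $d$ are marked. Faces correspond to faces, with $\bd$ and $\wt$ recording visits to vertices $1$ and $2$. The root face begins by following the marked edge of type $d$ from vertex $1$.
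\end{lemma}
\begin{proof}
Let $\sigma$ be the counterclockwise rotation of the edges at the root vertex, and $\tau$ the clockwise rotation at the other vertex. Give the name $e$ to the corner between $e$ and $\sigma e$. A face leaves this corner along $e$ and returns to the root vertex at the corner $\sigma^{-1}\tau e$.

Let $\pi$ transpose the two distinguished edges. One cycle of $\pi\sigma$ consists of the root edge and the edges in Region 1, and the other of the secondary edge and the edges in Region 2. The same holds for $\pi\tau$ with Regions 4 and 3. These four cycles define a map on the square, whose faces are given by $(\pi\sigma)^{-1}\pi\tau=\sigma^{-1}\tau$. Conversely, the marked edges of such a map have no common end, so multiplication by $\pi$ restores two full cycles.
\end{proof}

A \emph{polygon system} $\cP$ is a finite list of closed walks in $G$, regarded as oriented polygons. It is \emph{balanced} if it traverses each edge $e$ the same number $m_e$ of times in both directions. A \emph{gluing} matches the forward sides with the backward sides over each edge. Let $\Theta(\cP)$ be the number of gluings which produce exactly one vertex over each vertex of $G$.

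The maps with faces $\cP$ are the orbits of these gluings under the group $\Aut\cP$ of label-preserving permutations and rotations of the polygons. Their number, with weights $1/|\Aut|$, is therefore $\Theta(\cP)/|\Aut\cP|$. We shall also use the exponential formula: for any weights $\varpi$ on polygons,
\begin{equation}\label{eqn:exp}
\sum_{\cP}\frac{1}{|\Aut\cP|}\prod_{\gamma\in\cP}\varpi(\gamma)=\exp\sum_{\gamma}\frac{\varpi(\gamma)}{\operatorname{length}(\gamma)}.
\end{equation}
The left sum is over isomorphism classes, and the right sum is over closed walks with a starting point.

\subsection{Supermatrices and gluings}

We work over $\mathbb{Q}$ with commuting (even) and anticommuting (odd) indeterminates. A \emph{supermatrix} is a $2\times2$ matrix with even diagonal entries and odd off-diagonal entries. Its supertrace $\str A:=A_{11}-A_{22}$ satisfies $\str AB=\str BA$.

Let $Z,\bar Z$ be generic supermatrices, so that their entries are independent indeterminates. Define $\E$, linear over all other indeterminates, by
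\[
\E\,(Z_{11}\bar Z_{11})^i(Z_{22}\bar Z_{22})^j(Z_{12}\bar Z_{21})^k(Z_{21}\bar Z_{12})^l=(-1)^{j+k}\,i!\,j!\qquad(k,l\in\{0,1\}),
\]
and by zero on monomials which cannot be reordered into this form. With several generic pairs, $\E$ acts on each. Equivalently, $\E$ is given by Wick's rule: sum over the pairings of the entries of $Z$ with those of $\bar Z$, and contract each pair by
\begin{equation}\label{eqn:contraction}
Z_{ij}\bar Z_{kl}\longmapsto(-1)^{j-1}\delta_{il}\delta_{jk}.
\end{equation}
Expanding in entries shows that one contraction has the effect
\begin{equation}\label{eqn:joincut}
\str(AZ)\str(B\bar Z)\longmapsto\str AB,\qquad \str(AZB\bar Z)\longmapsto\str A\,\str B.
\end{equation}
The first rule determines (\ref{eqn:contraction}). Hence $\E$ is invariant under $(Z,\bar Z)\mapsto(KZL^{-1},L\bar ZK^{-1})$ for invertible supermatrices $K$ and $L$.

Direct the edges of $G$, and attach $Z_e$ to a forward step along $e$ and $\bar Z_e$ to a backward step. Multiply the matrices around each polygon of $\cP$, and let $F_\cP$ be the product of the resulting supertraces. Let $F_\cP^*$ be obtained in the same way after inserting $P:=\diag(1,0)$ at one chosen corner over each vertex of $G$.

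\begin{lemma}\label{lem:wick}
If $\cP$ is balanced, with all $m_e\geq1$, then $\Theta(\cP)=\E F_\cP^*$.
\end{lemma}
\begin{proof}
The pairings in Wick's rule are the gluings. The rules (\ref{eqn:joincut}) describe how the identification of two sides joins two boundary components or cuts one in two. When all sides have been identified, each resulting vertex contributes the supertrace of the matrices inserted at its corners. This is $\str P=1$ if it contains a chosen corner, and $\str I=0$ otherwise.
\end{proof}

\subsection{Diagonalization}

For odd $\theta,\eta$ and even $t,z$, put
\[
U(\theta,\eta):=\begin{pmatrix}1+\theta\eta&\theta\\ \eta&1\end{pmatrix},\qquad
\Lambda(t):=\diag(t,t-1),\qquad D(z):=\diag(z,1).
\]
Direct multiplication gives
\begin{equation}\label{eqn:group}
U(\theta,\eta)^{-1}=\begin{pmatrix}1&-\theta\\ -\eta&1-\theta\eta\end{pmatrix},\qquad
U(\theta,\eta)U(\theta',\eta')=e^{-\theta'\eta}\,U(\theta+\theta',\eta+\eta').
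\end{equation}
Let $[\mathrm{top}]$ extract the coefficient of the product of all pairs $\theta\eta$ in use. It is unchanged when these variables are translated by odd elements not involving them.

\begin{lemma}\label{lem:diag}
Let $F(Z,\bar Z)$ be homogeneous of degree $m\geq1$ in each of $Z$ and $\bar Z$. With $U=U(\theta,\eta)$ and $V=U(\theta',\eta')$,
\[
\E F=(m-1)!\int_0^1[z^0][\mathrm{top}]\,F\left(U\Lambda(t)D(z)V^{-1},\;VD(z)^{-1}U^{-1}\right)dt.
\]
\end{lemma}
\begin{proof}
It suffices to take $F=(\str AZ)^m(\str B\bar Z)^m$ with $A,B$ generic, since the coefficients of this polynomial with respect to $A,B$ span the polynomials in question. Then $\E F=m!\,\tau^m$, where $\tau=\str AB$.

Put $A'=V^{-1}AU$ and $B'=U^{-1}BV$. After the substitution,
\[
F=\left(tzA'_{11}+(1-t)A'_{22}\right)^m\left(z^{-1}B'_{11}-B'_{22}\right)^m.
\]
By the beta integral,
\[
\int_0^1[z^0]F\,dt=\frac{(A'_{11}B'_{11}-A'_{22}B'_{22})^m}{m+1}=\frac{(\tau-\nu)^m}{m+1},\qquad \nu:=A'_{12}B'_{21}-A'_{21}B'_{12}.
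\]
We must therefore show that $[\mathrm{top}](\tau-\nu)^m=m(m+1)\tau^m$.

We first reduce to diagonal $A$ and $B$. Invert $A_{11}B_{11}-A_{22}B_{22}$, which is not a zero divisor. Up to terms of degree at least three in odd variables, the equations $A'_{12}=B'_{12}=0$ and $A'_{21}=B'_{21}=0$ are linear systems in $(\theta,\theta')$ and $(\eta,\eta')$. Each has this element as its determinant, up to sign. By nilpotence they can be solved by iteration. Translating the odd variables by the solution replaces $A,B$ by diagonal matrices with the same $\tau$, since the scalars in (\ref{eqn:group}) cancel between $A'$ and $B'$.

For $A=\diag(\alpha_1,\alpha_2)$ and $B=\diag(\beta_1,\beta_2)$, we have $\tau=\alpha_1\beta_1-\alpha_2\beta_2$ and
\begin{align*}
A'_{12}&=\alpha_1\theta-\alpha_2\theta', & A'_{21}&=\alpha_2\eta(1-\theta'\eta')-\alpha_1\eta'(1+\theta\eta),\\
B'_{12}&=\beta_1\theta'-\beta_2\theta, & B'_{21}&=\beta_2\eta'(1-\theta\eta)-\beta_1\eta(1+\theta'\eta').
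\end{align*}
Thus $[\mathrm{top}]\nu=-2\tau$, $\nu^2=2\tau^2\theta\eta\theta'\eta'$ and $\nu^3=0$. The binomial theorem gives $[\mathrm{top}](\tau-\nu)^m=(2m+m(m-1))\tau^m$, as required.
\end{proof}

The following reduces to (\ref{eqn:boccara}) when $G$ is a single edge.

\begin{thm}\label{thm:boccara}
Choose one half-edge $h$ at each vertex of $G$ and put $U_h=I$. For every other half-edge put $U_h=U(\theta_h,\eta_h)$. For an edge $e$ with initial half $h$ and terminal half $h'$, put
\[
Z_e=U_h\Lambda(t_e)D(z_e)U_{h'}^{-1},\qquad \bar Z_e=U_{h'}D(z_e)^{-1}U_h^{-1}.
\]
Then, for every balanced $\cP$ with all $m_e\geq1$,
\[
\Theta(\cP)=\prod_e(m_e-1)!\int[\mathbf{z}^0][\mathrm{top}]\,F_\cP\,d\mathbf{t},
\]
where each $t_e$ ranges over $[0,1]$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:diag} to each edge in Lemma \ref{lem:wick}. This gives the stated formula with $F_\cP^*$ in place of $F_\cP$, and with a variable matrix on every half-edge.

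At a given vertex, let $U_0=U(\theta_0,\eta_0)$ belong to the chosen half-edge, and translate the variables of the other half-edges by $(\theta_0,\eta_0)$. Each $U_h$ becomes a scalar multiple of $U_0U_h$. The scalars cancel, since $U_h$ and $U_h^{-1}$ occur equally often. The matrix $U_0$ then cancels at every corner except the one containing $P$, and there $[\theta_0\eta_0]\,U_0^{-1}PU_0=I$.
\end{proof}

\section{A Closed Solution to the $(a,b,c,d)$-dipole Problem}\label{sec:solution}

\subsection{The series $\Gamma$}

Let $(B,\bar B)$ and $(C,\bar C)$ be generic pairs, and define
\begin{align*}
T_{\bd\bd}&:=vw\,\Lambda(s)+y\,B\bar B, & T_{\bd\wt}&:=vw\,\Lambda(s)\bar C+y\,B,\\
T_{\wt\bd}&:=x\,\Lambda(t)\bar B+v\,C, & T_{\wt\wt}&:=x\,\Lambda(t)+v\,C\bar C.
\end{align*}
For a non-empty string $S$ of length $\ell$, let $T(S):=T_{S_1S_2}T_{S_2S_3}\cdots T_{S_\ell S_1}$. If $R$ begins with $\bd$, obtain $\widehat T(R)$ from $T(R)$ by replacing its first factor by $\Lambda(s)$ if that factor is $T_{\bd\bd}$, and by $\Lambda(s)\bar C$ if it is $T_{\bd\wt}$.

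\begin{thm}\label{thm:main}
The solution of the join-cut equation (\ref{eqn:pde}) is $\Gamma=\mathcal{L}\Omega$, where
\[
\Omega:=\int_0^1\!\!\int_0^1\E\Bigg[\sum_{R:\,R_1=\bd}u^{\ell(R)-1}g_R\str\widehat T(R)\;\exp\sum_{S}\frac{u^{\ell(S)-1}}{\ell(S)}f_{(S)}\str T(S)\Bigg]ds\,dt,
\]
and $\mathcal{L}$ deletes the terms free of $x$ and multiplies each term in $y^bv^kw^d$ by $d!/(b!\,k!)$.
\end{thm}
\begin{proof}
Fix the root face as a closed walk in the square which starts at vertex 1 along the edge of type $d$. Let $\cP'$ be a system of non-root faces, and suppose that the whole system $\cP$ is balanced with multiplicities $(a+1,b,d+1,c)$. Every component of a map on the square contains one of the two marked edges. Hence $\Aut\cP'$ acts freely on the gluings counted by $\Theta(\cP)$ once an edge of type $a$ is marked. By Lemma \ref{lem:split}, there are $(a+1)\Theta(\cP)/|\Aut\cP'|$ dipoles with these walks.

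Direct the edges away from vertices 1 and 2, and apply Theorem \ref{thm:boccara} with the four half-edges of types $a$ and $d$ chosen. The edges of types $b$ and $c$, when present, have variable matrices at both ends. Lemma \ref{lem:diag} converts them back into generic pairs $(B,\bar B)$ and $(C,\bar C)$. The matrices $D(z_a)$ and $D(z_d)$ are absorbed into these pairs by the invariance of $\E$. Therefore
\begin{equation}\label{eqn:theta-square}
\Theta(\cP)=a!\,d!\int_0^1\!\!\int_0^1\E F_\cP\,ds\,dt,\qquad Z_d=\Lambda(s),\quad Z_a=\Lambda(t),\quad \bar Z_d=\bar Z_a=I.
\end{equation}

Give forward steps of types $a,b,c,d$ the weights $x,y,v,vw$. Each of $T_{\bd\bd},\ldots,T_{\wt\wt}$ is then the sum over the two walks of length two with the indicated ends. So $\str T(S)$ sums over the closed walks with string $S$. Likewise $\str\widehat T(R)$ sums over the root walks with string $R$, with no weight on the root edge.

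Now apply (\ref{eqn:exp}). Restricting the starting point to vertices 1 and 2 replaces the length $2\ell(S)$ by $\ell(S)$. Unbalanced systems are annihilated by $\E$, because the net flow of a polygon system around the square is the same on all four edges. The total exponent of $u$ is the number of edges minus the number of faces, which is $2g$. Thus each dipole contributes to $\Omega$ its monomial divided by $(a+1)!\,d!$, and $\mathcal{L}$ restores the normalization of $\Gamma$.
\end{proof}

For example, the coefficient of $xy\,u^2g_{\bd\bd\wt}$ is $\E\str(\Lambda(s)B\Lambda(t)\bar B)=\str\Lambda(s)\str\Lambda(t)=1$. At $y=v=0$ the theorem is the generating series form of (\ref{eqn:boccara}).

\begin{cor}
Any one coefficient of $\Gamma$ for dipoles with $n$ edges can be computed in $n^{O(1)}$ arithmetic operations, uniformly in the genus and the face strings.
\end{cor}
\begin{proof}
One expands a product of at most $n$ supertraces. This is a polynomial of degree $O(n)$ in a fixed number of indeterminates, and it is integrated term by term.
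\end{proof}

\subsection{The generating set}

The functions $\phi_j(y)$ and $\phi_{k,l}(v)$ of \cite{JS} are obtained from
\begin{equation}\label{eqn:phi}
\left(\frac{y}{1-yf_{(\bd)}}\right)^j\quad\text{and}\quad\left(\frac{v}{1-vf_{(\wt)}}\right)^k\left(\frac{v}{1-vwf_{(\bd)}}\right)^l
\end{equation}
by the substitutions $y^r\mapsto y^r/r!$ and $v^r\mapsto v^r/r!$. For $i,l\geq1$ and $j,k\geq0$, put
\[
\Psi_{ijkl}:=x^ie^{xf_{(\wt)}}\phi_j(y)\,w^{l-1}\frac{\partial\phi_{k,l}}{\partial v},\qquad
\Psi_{000l}:=(e^{xf_{(\wt)}}-1)\,w^{l-1}\frac{\partial\phi_{0,l}}{\partial v}.
\]

\begin{thm}\label{thm:generators}
There is a unique expansion $\Gamma^{(g)}=\sum\kappa_{ijkl}\Psi_{ijkl}$ with finitely many terms and coefficients free of $x,y,v,w$. It is given by
\[
\kappa_{ijkl}=(l-1)!\,[u^{2g}x^iy^jv^{k+l-1}w^{l-1}]\;\Omega\big|_{f_{(\bd)}=f_{(\wt)}=0}.
\]
This vanishes unless $2g+1\leq i+j+k+l\leq4g+1$. It is non-zero whenever $i,j,k,l\geq3$ and $2g+6\leq i+j+k+l\leq4g-12$. In particular, the number of non-zero terms is $10g^4+O(g^3)$.
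\end{thm}
\begin{proof}
Uniqueness follows from the linear independence of the products of the functions (\ref{eqn:phi}) with $x^ie^{xf_{(\wt)}}$ and $e^{xf_{(\wt)}}-1$.

Take a map on the square with its root corner, and postpone marking the edge of type $a$. If the edges of type $a$ form a planar component, delete it; such components have the series $e^{xf_{(\wt)}}-1$. Then collapse every non-root digon to an edge. This leaves a \emph{reduced} map, with $i,j,k,l$ edges of types $a,b,c,d$, say. Conversely, each edge of a reduced map may be replaced independently by any positive number of parallel edges. For types $b,c,d$ this gives (\ref{eqn:phi}), multiplied by $w^l$ and divided by $vw$ for the root edge. For type $a$, including the choice of the marked edge, it gives
\[
\sum_{m\geq i}m\binom{m-1}{i-1}f_{(\wt)}^{m-i}\frac{x^m}{m!}=\frac{x^ie^{xf_{(\wt)}}}{(i-1)!}.
\]
By (\ref{eqn:theta-square}), the reduced maps, weighted by $1/|\Aut|$, are enumerated by $(i-1)!\,\kappa_{ijkl}$ for $i\geq1$. For $i=j=k=0$ they are enumerated by $\kappa_{000l}$, by Theorem \ref{thm:boccara} for a single edge. This proves the expansion.

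Reduction preserves the difference between the numbers of edges and faces. A reduced map with $n=i+j+k+l$ edges therefore has $n-2g\geq1$ faces. Its non-root faces have degree at least 4, so $2n\geq2+4(n-2g-1)$, that is, $n\leq4g+1$.

For the non-vanishing, start from the simple square, for which $g=1$. Replace an edge by edges $0,1,\ldots,r$, where $r$ is 2, 3 or 4. Insert them counterclockwise in this order at the end in $\{1,2\}$, and clockwise at the other end in the order $021$, $0213$ or $03214$, respectively. Computing $\sigma^{-1}\tau$ shows that this creates no new face, one hexagon or two quadrangles, respectively, and shortens no face. In each case $g$ increases by 1.

A multiplicity $m\geq3$ can thus be reached in any number of steps between $\lceil(m-1)/4\rceil$ and $\lfloor(m-1)/2\rfloor$. Summing over the four types, we obtain every integer $g$ with $n/4+3\leq g\leq n/2-3$, which is the stated range. Both sets of indices have $((4g)^4-(2g)^4)/24+O(g^3)$ elements.
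\end{proof}

\section{Solutions for All Genera}\label{sec:genera}

We now number the vertices and edges of the square cyclically modulo 4, with edge $e$ directed from vertex $e$ to vertex $e+1$, so that the multiplicities are
\[
\mathbf{m}=(m_1,m_2,m_3,m_4)=(a+1,b,d+1,c).
\]
Let $H(\mathbf{m};N)$ be the sum of $N^{\text{faces}}/|\Aut|$ over the maps with these multiplicities, and put $H_g(\mathbf{m}):=[N^{n-2g}]H(\mathbf{m};N)$, where $n=\sum m_e$. By Lemma \ref{lem:split}, \emph{the number of $(a,b,c,d)$-dipoles of genus $g$ is $(a+1)(d+1)H_g(\mathbf{m})$.}

We apply Theorem \ref{thm:boccara} with the initial half of each edge chosen, and with $x_e$ marking the multiplicity of $e$. Writing $D_e=D(z_e)$ and $U_e=U(\theta_e,\eta_e)$, we have
\begin{equation}\label{eqn:gauge}
Z_e=x_e\Lambda(t_e)D_eU_e^{-1},\qquad\bar Z_e=U_eD_e^{-1}.
\end{equation}
With $s_e:=t_e+t_{e+1}-1$, multiplication gives
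\begin{equation}\label{eqn:local}
Z_e\bar Z_e=x_e\Lambda(t_e),\qquad\str(\bar Z_eZ_eZ_{e+1}\bar Z_{e+1})=x_ex_{e+1}(s_e+\theta_e\eta_e).
\end{equation}

\subsection{Eliminating the odd variables}

Let $\Phi$ be a power series in $p_1,p_2,\ldots$ and $\bar p_1,\bar p_2,\ldots$, with constant term 1, which is symmetric in the two families. Give $p_k$ and $\bar p_k$ weight $k$, and let $\Phi^\natural$ be the sum of the terms of equal weight in the two families. On putting $p_k=\alpha^k-\beta^k$ and $\bar p_k=\bar\alpha^k-\bar\beta^k$, we may write
\[
\Phi^\natural=1+(\alpha-\beta)(\bar\alpha-\bar\beta)\sum_{i+j=i'+j'}\rho(i,j;i',j')\,\alpha^i(-\beta)^j\bar\alpha^{i'}(-\bar\beta)^{j'}.
\]
Put $\rho_{ij}:=\rho(i,j;i,j)$ and $\rho'_{ij}:=\rho(i-1,j;i,j-1)$. For scalars $\mu_e$ and diagonal matrices $L_e$ with $L_1L_2L_3L_4=\diag(X,Y)$, define
\begin{equation}\label{eqn:kernel}
\begin{split}
\cK:={}&\sum_{i,j\geq0}\rho_{ij}X^iY^j\tr\prod_{e=1}^4L_e\big(\mu_eI+(i+j+1)J\big)\\
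&+\mu_1\mu_2\mu_3\mu_4\Big(1+2\sum_{i,j\geq1}\rho'_{ij}X^iY^j\Big),\qquad J:=\begin{pmatrix}1&-1\\1&-1\end{pmatrix}.
\end{split}
\end{equation}

\begin{lemma}\label{lem:transfer}
Let $W=L_1D_1U_1^{-1}\cdots L_4D_4U_4^{-1}$ and $\bar W=U_4D_4^{-1}\cdots U_1D_1^{-1}$. At $p_k=\str W^k$ and $\bar p_k=\str\bar W^k$,
\[
[\mathbf{z}^0][\mathrm{top}]\;\Phi^\natural\prod_e(1+\mu_e\theta_e\eta_e)=\cK.
\]
\end{lemma}
\begin{proof}
The constant term of $\Phi$ contributes $\prod\mu_e$. Consider the part $\Phi_r$ of weight $r\geq1$ in each family. We may take the entries of the $L_e$ to be indeterminates and work with rational functions in the even variables. Put $z=\prod z_e$ and $(\alpha,\beta,\bar\alpha,\bar\beta)=(zX,Y,z^{-1},1)$.

Conjugation by a diagonal matrix rescales the arguments of $U$. So, by (\ref{eqn:group}),
\[
W=e^{q_0}U(\theta_*,\eta_*)\diag(\alpha,\beta),
\]
where $\theta_*$ is linear in the $\theta_e$, $\eta_*$ is linear in the $\eta_e$, and $q_0$ is bilinear. Replacing $W$ by $U(\theta,\eta)^{-1}WU(\theta,\eta)$ adds $(\alpha/\beta-1)\theta$ to $\theta_*$ and $(\beta/\alpha-1)\eta$ to $\eta_*$. Hence $W$ is conjugate to $e^q\diag(\alpha,\beta)$ with $q$ bilinear. Similarly, $\bar W$ is conjugate to $e^{\bar q}\diag(\bar\alpha,\bar\beta)$.

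Thus $\Phi_r$ and $p_1\bar p_1$ depend on the odd variables only through the factors $e^{r(q+\bar q)}$ and $e^{q+\bar q}$. For a set $E$ of edges, write $[E]$ for the coefficient of $\prod_{e\in E}\theta_e\eta_e$ with the other odd variables set to zero. It follows that
\begin{equation}\label{eqn:rescale}
[E]\Phi_r=r^{|E|}\big([E]p_1\bar p_1\big)\sum_{i+j=i'+j'=r-1}(-1)^{j+j'}\rho(i,j;i',j')\,z^{i-i'}X^iY^j.
\end{equation}

By (\ref{eqn:group}), $[\theta\eta]\,U_{ij}(U^{-1})_{kl}=(-1)^{j-1}\delta_{il}\delta_{jk}$, which is the contraction (\ref{eqn:contraction}). If $E$ is non-empty, cut the cyclic word $L_1L_2L_3L_4$ after each $L_e$ with $e\in E$. By (\ref{eqn:joincut}), $[E]p_1\bar p_1$ is the product of the supertraces of the pieces. Since $J=(1,1)^{T}(1,-1)$, this is the trace of $L_1L_2L_3L_4$ with $J$ inserted at each cut. If $E$ is empty, then $[E]p_1\bar p_1=\tr(L_1L_2L_3L_4)-zX-z^{-1}Y$.

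Multiply (\ref{eqn:rescale}) by $\prod_{e\notin E}\mu_e$, sum over $E$ and $r$, and take the constant term in $z$. The traces give the first sum in (\ref{eqn:kernel}). The terms $-zX$ and $-z^{-1}Y$ each give $\prod\mu_e\sum\rho'_{ij}X^iY^j$.
\end{proof}

\subsection{The genus distribution}

Define the polynomials
\[
\chi_{ij}:=\frac{1}{i!\,j!\,(N+i-j)}\prod_{k=-j}^{i}(N+k)\qquad(i,j\geq0).
\]

\begin{thm}\label{thm:genus}
If $b,c\geq1$, let $\cK$ be given by (\ref{eqn:kernel}) with
\begin{align*}
L_e&=x_e\Lambda(t_e)\big(I-x_e\Lambda(t_e)\big)^{-1}, & \rho_{ij}&=\frac{(N+2i+1)(N-2j-1)}{(i+j+1)^2}\,\chi_{ij}^2,\\
\mu_e&=\frac{m_ex_{e+1}}{1-x_{e+1}s_e}, & \rho'_{ij}&=\frac{(N+2i)(N-2j)}{(i+j)^2}\,\chi_{i-1,j-1}\chi_{ij}.
\end{align*}
If $bc=0$, let $\cK$ be the product of the $\mu_e$ for which $m_em_{e+1}>0$. Then
\[
H(\mathbf{m};N)=\prod_{m_e>0}(m_e-1)!\;[\mathbf{x}^{\mathbf{m}}]\int_{[0,1]^4}\cK\prod_{e=1}^4\left(\frac{1+x_e-x_et_e}{1-x_et_e}\right)^{N}\frac{dt_e}{(1-x_{e+1}s_e)^{m_e}}.
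\]
\end{thm}
\begin{proof}
We first change the weights of the polygons, so that only the walks in (\ref{eqn:local}) and Lemma \ref{lem:transfer} remain.

\noindent\textbf{(1) Ordinary matrices.} For the moment, let $Z_e$ and $\bar Z_e$ be matrices of commuting indeterminates, of sizes $n_e\times n_{e+1}$ and $n_{e+1}\times n_e$. Take them to be zero if $m_e=0$. Let $\E_\hbar$ be given by Wick's rule, with $(Z_e)_{ij}$ and $(\bar Z_e)_{ji}$ contracting to $\hbar_e$. Applied to a product of ordinary traces, it counts gluings with a factor $\hbar_e$ for each edge over $e$, and a factor $n_e$ for each vertex over vertex $e$.

Let $\mathcal{Z}$ be the block matrix with $Z_e$ in position $(e,e+1)$ and $\bar Z_e$ in position $(e+1,e)$. By (\ref{eqn:exp}),
\[
H(\mathbf{m};N)=[\hbar^{\mathbf{m}}n_1n_2n_3n_4]\;\E_\hbar\det(I-\mathcal{Z})^{-N}.
\]

\noindent\textbf{(2) A change of variables.} List the contracted pairs of entries as $\zeta_i,\bar\zeta_i$, with contractions $\hbar_i$. For a vector $h$ of cubic forms in these entries,
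\begin{equation}\label{eqn:change}
\E_\hbar F(\zeta,\bar\zeta)=\E_\hbar\Big[F(\zeta,\bar\zeta-h)\det\Big(I-\frac{\partial h}{\partial\bar\zeta}\Big)\exp\sum_i\frac{\zeta_ih_i}{\hbar_i}\Big].
\end{equation}
The series converge formally when the entries have degree 1 and each $\hbar_i$ has degree 2. To prove (\ref{eqn:change}), replace $h$ by $\lambda h$ and call the bracket $F_\lambda$. The form $F_\lambda e^{-\sum\zeta_i\bar\zeta_i/\hbar_i}d\bar\zeta$ is the pull-back of its value at $\lambda=0$ under $\bar\zeta\mapsto\bar\zeta-\lambda h$. Its derivative is therefore a divergence:
\[
\frac{\partial F_\lambda}{\partial\lambda}=\sum_i\Big(\frac{\partial}{\partial\bar\zeta_i}-\frac{\zeta_i}{\hbar_i}\Big)(\xi_iF_\lambda),\qquad\xi=-\Big(I-\lambda\frac{\partial h}{\partial\bar\zeta}\Big)^{-1}h.
\]
Wick's rule shows that $\E_\hbar$ annihilates the right side.

We apply (\ref{eqn:change}) to the substitution $\bar Z_e\mapsto\Delta_{e+1}\bar Z_e$, where $\Delta_e:=I-Z_e\bar Z_e$. Put
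\[
W=\Delta_1^{-1}Z_1\cdots\Delta_4^{-1}Z_4,\qquad\bar W=\bar Z_4\cdots\bar Z_1,\qquad p_k=\tr W^k,\qquad\bar p_k=\tr\bar W^k.
\]
The matrix $I-\mathcal{Z}$ becomes $(I-A)\diag(\Delta_e)(I-\bar A)$. Here $A$ has blocks $Z_e\Delta_{e+1}^{-1}$ in positions $(e,e+1)$, and $\bar A$ has blocks $\bar Z_e$ in positions $(e+1,e)$. Its determinant is thus $\det(I-W)\det(I-\bar W)\prod\det\Delta_e$. The differential of the substitution is
\[
\delta_e\longmapsto\Delta_{e+1}\big(\delta_e-\Delta_{e+1}^{-1}Z_{e+1}\delta_{e+1}\bar Z_e\big),
\]
with determinant $\det(I-W\otimes\bar W)\prod(\det\Delta_e)^{n_{e-1}}$. (The exponent $n_{e-1}$ is replaced by $0$ if edge $e-1$ is absent.) The new integrand is therefore
\begin{equation}\label{eqn:integrand}
\Phi\prod_e(\det\Delta_e)^{n_{e-1}-N}\exp\frac{\tr(\bar Z_eZ_eZ_{e+1}\bar Z_{e+1})}{\hbar_e},\qquad\Phi:=\exp\sum_{k\geq1}\frac{Np_k+N\bar p_k-p_k\bar p_k}{k}.
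\end{equation}
Since $m_1,m_3\geq1$, every product of traces which contributes to $\hbar^{\mathbf{m}}$ visits all four vertices. Its image under $\E_\hbar$ is already divisible by $n_1n_2n_3n_4$, so we may delete $n_{e-1}$ from the exponents.

\noindent\textbf{(3) Return to supermatrices.} The coefficient of $n_1n_2n_3n_4$ now applies $\Theta$ to each balanced polygon system in (\ref{eqn:integrand}). We evaluate it by Theorem \ref{thm:boccara}, replacing traces by supertraces of the matrices (\ref{eqn:gauge}). Only $\Phi^\natural$ contributes, since the other factors are balanced. By (\ref{eqn:local}), $(\det\Delta_e)^{-N}$ becomes the $N$-th power in the statement, and $W,\bar W$ become the matrices of Lemma \ref{lem:transfer}.

A term containing $\hbar_e^{-k}$ must have multiplicity $m_e+k$ on $e$. We divide it by $x_e^k$, so that the coefficient required is always that of $\mathbf{x}^{\mathbf{m}}$. The exponential for $e$, with the factorial from Theorem \ref{thm:boccara}, then gives
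\[
\sum_{k\geq0}\frac{(m_e+k-1)!}{k!}\,x_{e+1}^k(s_e+\theta_e\eta_e)^k=\frac{(m_e-1)!\,(1+\mu_e\theta_e\eta_e)}{(1-x_{e+1}s_e)^{m_e}}.
\]
If $bc=0$, then $\Phi=1$, and odd variables occur only at the vertices of degree two in $G$. The result follows at once. If $b,c\geq1$, it follows from Lemma \ref{lem:transfer} once $\rho$ and $\rho'$ are identified.

\noindent\textbf{(4) The coefficients of $\Phi$.} At $p_k=\alpha^k-\beta^k$ and $\bar p_k=\bar\alpha^k-\bar\beta^k$,
\[
\Phi=\left(\frac{(1-\beta)(1-\bar\beta)}{(1-\alpha)(1-\bar\alpha)}\right)^N\left(1-\frac{(\alpha-\beta)(\bar\alpha-\bar\beta)}{(1-\alpha\bar\beta)(1-\bar\alpha\beta)}\right).
\]
Put $\psi_{ij}=(N+i-j)\chi_{ij}/(i+j+1)$, and let terms with a negative index be zero. For $(i,j)\neq(0,0)$, cancelling common factors verifies that
\[
\binom{N+i-1}{i}\binom{N}{j}=\psi_{i-1,j}+\psi_{i,j-1}=\chi_{ij}+\chi_{i-1,j-1}.
\]
Equivalently,
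\[
\left(\frac{1-\beta}{1-\alpha}\right)^N=1+(\alpha-\beta)\sum\psi_{ij}\alpha^i(-\beta)^j=(1-\alpha\beta)\sum\chi_{ij}\alpha^i(-\beta)^j.
\]
Hence $\rho(i,j;i',j')=\psi_{ij}\psi_{i'j'}-\chi_{ij'}\chi_{i'j}$, which gives the stated $\rho_{ij}$. The stated $\rho'_{ij}$ follows from $\psi_{i-1,j}\psi_{i,j-1}=\chi_{i-1,j-1}\chi_{ij}(N+i-j)^2/(i+j)^2$.
\end{proof}

For a given $\mathbf{m}$, only terms of $\cK$ with $i+j<\min m_e$ contribute, and only polynomials are integrated. For example, when $\mathbf{m}=(2,2,1,1)$ the two lines of (\ref{eqn:kernel}) give $(N^2-1)(N^2+2)$ and $4N^2+2$, so $H=N^4+5N^2$. There are thus two $(1,2,1,0)$-dipoles on the torus and ten on the double torus.

\begin{remark}
The length of the cycle plays no part in the proof, so the same formula gives the genus distribution of any cycle of length at least three with arbitrary positive multiplicities. The expansion in step (4) is the hook case of Koike's identity \cite{Koi} for rational characters of $GL_N$, and $\rho_{ij},\rho'_{ij}$ are their dimensions for large $N$.
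\end{remark}

\subsection{The leading terms}

Consider the maps $Q$ on the square which have $4g$ edges, all multiplicities $\nu_e$ positive, and all faces of degree 4. Let $o(Q)$ be the number of faces visiting all four vertices, and put
\[
\mathcal{A}_g(\mathbf{m};\omega):=\sum_Q\frac{\omega^{o(Q)}}{|\Aut Q|}\prod_e\frac{m_e^{\nu_e-1}}{(\nu_e-1)!}.
\]
The sum $\sum_g\mathcal{A}_g$ is the four-point function $\mathcal{A}(\zeta_1,\ldots,\zeta_4,\mathbb{O})$ of \cite[Equations (2.9)--(2.13)]{BCV}, with $\zeta_e=m_e$ and $\mathbb{O}=\omega$. Their genus is our $g-1$.

\begin{thm}\label{thm:leading}
For $g\geq1$ and all $m_e\geq1$, $H_g(\mathbf{m})$ is a polynomial in $\mathbf{m}$ of degree $4g-4$, with leading form $\mathcal{A}_g(\mathbf{m};1)$. Moreover,
\[
\sum_{g\geq1}\mathcal{A}_g(\mathbf{m};\omega)=\frac{1}{m_1m_2m_3m_4}\int_{[0,1]^4}\cK\prod_{e=1}^4\exp\Big(m_e(m_{e-1}+m_e+m_{e+1})\big(t_e-\tfrac12\big)\Big)dt_e,
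\]
where $\cK$ is given by (\ref{eqn:kernel}) with $L_e=m_e\Lambda(t_e)$, $\mu_e=m_em_{e+1}$ and
\[
\rho_{ij}=\left(\frac{\omega^{i+j+1}}{(i+j+1)\,i!\,j!}\right)^2,\qquad\rho'_{ij}=ij\left(\frac{\omega^{i+j}}{(i+j)\,i!\,j!}\right)^2.
\]
\end{thm}
\begin{proof}
Collapse all digons, as in the proof of Theorem \ref{thm:generators}. Then $H_g(\mathbf{m})$ is the sum of $\prod\binom{m_e-1}{\nu_e-1}/|\Aut|$ over the digon-free maps with positive multiplicities $\nu_e$ and $\sum\nu_e-2g$ faces. These have at most $4g$ edges, with equality exactly when every face has degree 4. Equality is attained by repeating the replacement $03214$. This proves the first assertion.

Up to rotation, the closed walks of length 4 are $(Z_e\bar Z_e)^2$, which has two symmetries, $\bar Z_eZ_eZ_{e+1}\bar Z_{e+1}$, and the two circuits $W=Z_1\cdots Z_4$ and $\bar W=\bar Z_4\cdots\bar Z_1$. Apply (\ref{eqn:exp}) and Theorem \ref{thm:boccara}, with $x_e=m_e$ in (\ref{eqn:gauge}). The factorials $(\nu_e-1)!$ cancel. A polygon system which avoids $e$ does not involve $\theta_e$, and so contributes nothing.

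By (\ref{eqn:local}), the first two kinds of walk give
\[
\prod_e(1+\mu_e\theta_e\eta_e)\exp\Big(m_e^2\big(t_e-\tfrac12\big)+m_em_{e+1}s_e\Big),
\]
and these exponentials combine into those in the statement. The circuits give $\Phi=\exp\omega(p_1+\bar p_1)$, for which $\rho(i,j;i',j')=\omega^{2r}/(r^2\,i!\,j!\,i'!\,j'!)$ with $r=i+j+1$. Lemma \ref{lem:transfer} completes the proof.
\end{proof}

Each term of this formula is a product of four one-dimensional integrals. The first cases are $\mathcal{A}_1=\omega^2$ and
\[
\mathcal{A}_2=m_1m_2m_3m_4\Big(1+\frac{\omega^4}{2}\Big)+\frac{\omega^2}{24}\sum_e\Big((m_e+m_{e+1})^4-m_e^4+12\,m_{e-1}m_e^2m_{e+1}\Big),
\]
in agreement with \cite[Section 2]{BCV}.

\end{document}
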